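\documentclass{amsart}
\usepackage{amssymb,tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\io}{\ensuremath{(\infty,1)}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ut}{\widetilde{U}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\isEquiv}{\mathsf{isEquiv}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\two}{\mathbf{2}}

\title[A short proof of strict univalence]{A short proof that $(\infty,1)$-toposes
have strict univalent universes}
\author{Claude}
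\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shulman's theorem that every Grothendieck \io-topos has a
model-categorical presentation interpreting homotopy type theory with strict univalent
universes.

The proof rests on a new description of the fibrations in a left exact localization of
simplicial presheaves: they are the pointwise Kan fibrations that admit fiberwise extension
operators for a fixed set of monomorphisms. From this a universe can be written down directly,
with no cobar construction and no structure theory of left exact localizations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Homotopy type theory is intended as an internal language for \io-toposes. The obstacle is
strictness: equations that hold on the nose in type theory hold only up to homotopy in an
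\io-topos. Since \cite{AW,KL}, the usual remedy has been to present the \io-topos by a model
category and to interpret dependent types as fibrations. For everything except universes this
works in great generality \cite{LW,LS}.

A universe must be a single univalent fibration, with fibrant base, of which every small
fibration is a strict pullback. Voevodsky built one in simplicial sets \cite{KL}, and
\cite{Shu15,Cis} treated further presheaf categories in which being a fibration can be tested
over representables. No such test is available in general. Shulman \cite{Shu19} overcame this
and proved the theorem for all Grothendieck \io-toposes. To our knowledge his proof, expounded
in \cite{Rie}, is the only one so far, and recent work such as \cite{CaRS} builds on it. The
constructive sheaf models of \cite{CoRS,CHS} are also based on a cobar construction, and their
comparison with \io-toposes is left as a conjecture in \cite{CHS}. The preprint \cite{Mar}
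obtains strict models of a smaller type theory directly from \io-categories, rather than from
model categories presenting them.

Our goal is to reprove the main results of \cite{Shu19}, its Theorems 11.1 and 11.2, by a much
shorter route. They appear below as Theorems~\ref{thm:ttmt} and~\ref{thm:main}. No result of
\cite{Shu19} is used.

\subsection{Overview}

We work in the same model categories as Shulman, the left exact localizations of injective model
structures on simplicial presheaves. We also keep his guiding idea, which is to classify
fibrations equipped with extra structure. What is needed is, for each map $f\colon X\to Y$, an
object $\Phi(f)\to Y$ that commutes with pullback and satisfies two conditions:
\begin{itemize}
\item if $\Phi(f)\to Y$ has a section, then $f$ is a fibration;
\item if $f$ is a fibration, then $\Phi(f)\to Y$ is an acyclic fibration.
\end{itemize}
Most of the difficulty lies here. In \cite{Shu19} the structure is produced in two stages.
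Injective fibrations are described by a cobar construction (\S\S7--8 there). Left exact
localizations are then handled by internal localizations (\S\S9--10), using a theorem of Anel,
Biedermann, Finster and Joyal \cite{ABFJ}.

We do both at once, starting from an arbitrary generating acyclic cofibration $j\colon A\to B$.
Lifting against $j$ is not a fiberwise condition on $f$, because a map $B\to Y$ need not be
constant. But we can regard $j$ itself as a family over $B$. Replace it by a \emph{pointwise} Kan
fibration $P\to B$. By left exactness, every pullback of $P\to B$ is a weak equivalence. Now embed
$P$ in an acyclic fibration $Q\to B$. Then $P\subseteq Q$ is a family of acyclic cofibrations
$P_b\subseteq Q_b$, and we may ask for an operator extending maps $P_b\to X_y$ to maps
$Q_b\to X_y$. This is fiberwise structure on $f$. We show in Theorem~\ref{thm:criterion} that a
pointwise Kan fibration is a fibration exactly when it has such operators, and we let $\Phi(f)$
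be the object of them.

The universe is then simply $\Phi(\varpi)$, where $\varpi$ is the Hofmann--Streicher universe of
the underlying presheaf category. This replaces the 2-categorical small object argument of
\cite{Shu19}. Fibrancy and univalence follow by the standard method, which we include in full.

\begin{rmk}
The new ingredient is Theorem~\ref{thm:criterion}. The good behavior of pointwise fibrations under
pullback is familiar from Rezk's theory of sharp maps \cite{Rez98}, and our extension condition is
a strict relative of nullification at a family of types \cite{RSS}. Adding structure to the
Hofmann--Streicher universe \cite{HS} is standard in cubical models; see \cite{CCHM} and the inner
models of \cite{CHS}. The arguments of \S\ref{sec:univalence} and Appendix~\ref{sec:coherence}
are adapted from earlier work, and are credited where they occur.
\end{rmk}

\begin{rmk}
The paper \cite{Shu19} contains further results that we do not reprove, such as the closure of
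type-theoretic model toposes under internal presheaves and gluing. Its description of injective
fibrations is also more explicit than ours, which depends on a choice of generators. As there, the
universes are not shown to be closed under parametrized higher inductive types, and a model of
type theory means a split algebraic model; we do not discuss initiality of syntax. The metatheory
is classical, with global choice.
\end{rmk}

\subsection{Outline}

In \S\ref{sec:lex} we fix the model category and record the one consequence of left exactness
that we need. In \S\ref{sec:fib} we characterize its fibrations and construct $\Phi$. We define
the universes in \S\ref{sec:univ} and prove them fibrant and univalent in
\S\ref{sec:univalence}. The main theorems are collected in \S\ref{sec:summary}, and
Appendix~\ref{sec:coherence} carries out the passage to a split model.

\section{Left exact localizations}\label{sec:lex}

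Let $\C$ be a small simplicially enriched category, and $\E$ the category of simplicial functors
from $\C^{\mathrm{op}}$ to simplicial sets. The injective model structure on $\E$ has the
monomorphisms as cofibrations and the pointwise weak equivalences as weak equivalences. Its left
Bousfield localization at any set of maps exists, is combinatorial and simplicial, and has the
same cofibrations \cite[\S A.3.3 and Proposition A.3.7.3]{Lur}. The localization is
\textbf{left exact} if every square that is pointwise a homotopy pullback of simplicial sets is a
homotopy pullback in the localized model structure. Every Grothendieck \io-topos is presented by
such a localization; this is \cite[Definition 6.1.0.4]{Lur} combined with
\cite[Propositions 4.2.4.4 and 5.5.4.2]{Lur}.

We fix a left exact localization. From now on the unqualified words \emph{fibration},
\emph{weak equivalence} and \emph{acyclic} refer to it.

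The objects $\Delta^n\times\C(-,c)$ represent the functors $X\mapsto X(c)_n$, which preserve
colimits and jointly reflect isomorphisms. Hence $\E$ is the category of presheaves of sets on the
full subcategory $\D$ that they span. We call them \textbf{representables}, and call a map from a
representable to $X$ an \textbf{element} of $X$. In particular $\E$ is a Grothendieck 1-topos, so
each pullback functor $g^*$ has a right adjoint $g_*$. Simplicial copowers are products with
constant presheaves. Thus $g^*$ preserves them, which is to say that $\E$ is simplicially locally
cartesian closed. Since $g^*$ preserves monomorphisms, \emph{$g_*$ preserves acyclic fibrations
for every $g$}. We write $X|_A$ for the pullback of $X\to Y$ to a subobject $A\subseteq Y$.

\begin{defn}
A \textbf{horn} is a map $\Lambda^n_k\times\C(-,c)\to\Delta^n\times\C(-,c)$. A
\textbf{pointwise fibration} is a map with the right lifting property against all horns, that is,
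a map whose components are Kan fibrations.
\end{defn}

Horns are acyclic cofibrations, so every fibration is a pointwise fibration. Horns also have
representable codomains. So $f\colon X\to Y$ is a pointwise fibration if and only if its pullback
along every element of $Y$ is one.

\begin{lem}\label{lem:lex}
Let $p\colon X\to Y$ be a pointwise fibration and $g\colon Z\to Y$ any map. If either of $p$ and
$g$ is a weak equivalence, then so is its pullback along the other. In particular, $\E$ is right
proper.
\end{lem}
\begin{proof}
Simplicial sets are right proper, so the pullback square of $p$ and $g$ is pointwise a homotopy
pullback. By left exactness it is a homotopy pullback in $\E$, and weak equivalences are stable
under homotopy pullback.
\end{proof}

It follows that if $g$ is a fibration, then $g^*$ preserves acyclic cofibrations, and so $g_*$
preserves fibrations.

\section{Fibration structures}\label{sec:fib}

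Choose a set $J$ of generating acyclic cofibrations for $\E$. We factor each $j\colon A_j\to B_j$
in $J$ as
\[
  A_j \longrightarrow P_j \longrightarrow Q_j \longrightarrow B_j
\]
in two steps. First, the small object argument for the horns gives a relative cell complex of
horns $A_j\to P_j$ and a pointwise fibration $P_j\to B_j$. Second, we factor $P_j\to B_j$ as a
cofibration $P_j\to Q_j$ followed by an acyclic fibration $Q_j\to B_j$.

\begin{lem}\label{lem:stable}
For every $b\colon W\to B_j$, the map $b^*P_j\to b^*Q_j$ is an acyclic cofibration.
\end{lem}
\begin{proof}
Both $j$ and $A_j\to P_j$ are weak equivalences, hence so is the pointwise fibration $P_j\to B_j$.
By Lemma~\ref{lem:lex}, $b^*P_j\to W$ is a weak equivalence. Since $b^*Q_j\to W$ is an acyclic
fibration, the monomorphism $b^*P_j\to b^*Q_j$ is acyclic by 2-out-of-3.
\end{proof}

Let $f\colon X\to Y$ be any map, and let $R$ be $P_j$ or $Q_j$. We write $\Map(R,f)$ for the
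exponential, in $\E/(Y\times B_j)$, of maps from $Y\times R$ to $X\times B_j$. Thus a map
$W\to\Map(R,f)$ is a triple $(y,b,u)$, where $y\colon W\to Y$ and $b\colon W\to B_j$, and
$u\colon b^*R\to X$ lies over $y$. Restriction defines a map
\[
  \rho_j(f)\colon \Map(Q_j,f)\longrightarrow\Map(P_j,f).
\]
By this description, a pullback square from $f'$ to $f$ over $g\colon Y'\to Y$ exhibits
$\rho_j(f')$ as the pullback of $\rho_j(f)$ along $g$, functorially in such squares.

\begin{thm}\label{thm:criterion}
For a map $f\colon X\to Y$ in $\E$, the following are equivalent.
\begin{enumerate}
\item $f$ is a fibration.
\item $f$ is a pointwise fibration and each $\rho_j(f)$ is an acyclic fibration.
\item $f$ is a pointwise fibration and each $\rho_j(f)$ has a section.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and consider a lifting problem of a monomorphism $W'\subseteq W$ against $\rho_j(f)$,
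with bottom map $(y,b,u)$. Put $P=b^*P_j$ and $Q=b^*Q_j$. The problem transposes to a lifting
problem of
\[
  P\cup Q|_{W'}\subseteq Q
\]
against $f$. By Lemma~\ref{lem:stable}, both $P\subseteq Q$ and $P|_{W'}\subseteq Q|_{W'}$ are
acyclic cofibrations. The inclusion $P\subseteq P\cup Q|_{W'}$ is a pushout of the latter. So the
displayed inclusion is acyclic by 2-out-of-3, and the lift exists. This proves (2).

Since every object is cofibrant, (2) implies (3).

Assume (3), and let $x\colon A_j\to X$ and $y\colon B_j\to Y$ satisfy $fx=yj$. Since $A_j\to P_j$
is built from horns and $f$ is a pointwise fibration, $x$ extends to a map $u\colon P_j\to X$ over
$y$. Applying the section of $\rho_j(f)$ to $(y,\id_{B_j},u)$ extends $u$ to a map
$v\colon Q_j\to X$ over $y$. Finally, $j$ is a cofibration and $Q_j\to B_j$ is an acyclic
fibration, so the latter has a section $s$ such that $sj$ is the given map $A_j\to Q_j$. Then
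$vs\colon B_j\to X$ satisfies $vsj=x$ and $fvs=y$. Thus $f$ lifts against $J$, which proves (1).
\end{proof}

\begin{defn}
A \textbf{fibration structure} on a pointwise fibration $f$ is a choice of a section of
$\rho_j(f)$ for each $j\in J$. Other maps have no fibration structures.
\end{defn}

Each map has a set of fibration structures, and these can be pulled back along pullback squares,
functorially.

\begin{prop}\label{prop:Phi}
For each $f\colon X\to Y$ there is a map $\Phi(f)\to Y$ such that, for all $g\colon Z\to Y$:
\begin{enumerate}
\item Lifts of $g$ to $\Phi(f)$ correspond naturally to fibration structures on $g^*f$. Hence
  $g^*\Phi(f)\cong\Phi(g^*f)$.
\item If $g$ lifts to $\Phi(f)$, then $g^*f$ is a fibration.
\item If $g^*f$ is a fibration, then $g^*\Phi(f)\to Z$ is an acyclic fibration.
\end{enumerate}
\end{prop}
\begin{proof}
Let $K\subseteq Y$ consist of the elements along which $f$ pulls back to a pointwise fibration.
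Then $g$ factors through $K$ exactly when $g^*f$ is a pointwise fibration. Write
$t_j\colon\Map(P_j,f)\to Y$ for the projection. By adjointness, maps $Z\to (t_j)_*\rho_j(f)$ over
$Y$ are sections of $g^*\rho_j(f)\cong\rho_j(g^*f)$. So (1) holds for the product in $\E/Y$
\[
  \Phi(f)=K\times\prod_{j\in J}(t_j)_*\rho_j(f).
\]
Then (2) follows from Theorem~\ref{thm:criterion}. For (3), we may assume by (1) that $g$ is the
identity. In that case $K=Y$, and each $\rho_j(f)$ is an acyclic fibration by
Theorem~\ref{thm:criterion}. Pushforwards and products preserve acyclic fibrations.
\end{proof}

This already gives the model-categorical half of the theorem. Unwinding
\cite[Definition 6.1]{Shu19}, a \textbf{type-theoretic model topos} is a simplicially locally
cartesian closed Grothendieck 1-topos with a right proper, simplicial, combinatorial model
structure whose cofibrations are the monomorphisms, subject to one more condition. It must be
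possible to assign to each map a set of structures, functorially in pullback squares, so that:
\begin{itemize}
\item the maps admitting a structure are the fibrations;
\item structures are \emph{locally representable}, in the sense of
  Proposition~\ref{prop:Phi}(1);
\item structures are \emph{relatively acyclic}: if $f$ admits a structure, then every structure on
  a pullback of $f$ along a cofibration is induced by one on $f$.
\end{itemize}

\begin{cor}\label{cor:ttmt}
$\E$ is a type-theoretic model topos.
\end{cor}
\begin{proof}
The general conditions were checked in \S\ref{sec:lex}. For fibration structures, the three listed
conditions follow from Theorem~\ref{thm:criterion}, Proposition~\ref{prop:Phi}(1) and
Proposition~\ref{prop:Phi}(3) respectively.
\end{proof}

\section{Universes}\label{sec:univ}

Write $|X|$ for the number of elements of $X$. Let $\lambda$ be an infinite regular cardinal that
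is at least as large as the number of arrows of $\D$, the cardinality of $J$, and every $|Q_j|$.
Then $\lambda$ also bounds $|A_j|$, $|P_j|$, $|B_j|$ and the number of elements of each
representable.

\begin{defn}
A regular cardinal $\kappa>\lambda$ is \textbf{admissible} if $\mu^\lambda<\kappa$ for all
$\mu<\kappa$. A map $X\to Y$ is \textbf{$\kappa$-small} if each element of $Y$ has fewer than
$\kappa$ preimages in $X$.
\end{defn}

Every inaccessible $\kappa>\lambda$ is admissible. So is $(2^\mu)^+$ for any $\mu\ge\lambda$, so
the universes themselves require no large cardinals. Throughout this section and the next,
$\kappa$ is admissible. By regularity, $\kappa$-small maps are closed under composition, and a
$\kappa$-small map whose codomain has fewer than $\kappa$ elements has such a domain too.

\begin{defn}
A map $p$ has \textbf{realignment} for a class of maps if, for every $f\colon X\to Y$ in that
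class and every $A\subseteq Y$, each pullback square from $X|_A\to A$ to $p$ extends to a pullback
square from $f$ to $p$.
\end{defn}

Taking $A=\emptyset$ shows that every map in the class is then a pullback of $p$. We first recall
the construction of \cite{HS}, with fibers labeled in the manner of \cite{KL}.

\begin{lem}\label{lem:HS}
There is a $\kappa$-small map $\varpi_\kappa\colon\Vt_\kappa\to V_\kappa$ with realignment for all
$\kappa$-small maps.
\end{lem}
\begin{proof}
For $d\in\D$, let $V_\kappa(d)$ be the set of presheaves on $\D/d$ whose values are cardinals less
than $\kappa$, with restriction given by precomposition. Let $\Vt_\kappa(d)$ be the set of pairs
$(F,x)$ with $F\in V_\kappa(d)$ and $x\in F(\id_d)$.

A pullback square from $f\colon X\to Y$ to $\varpi_\kappa$ gives, for each element $y$ of $Y$, a
bijection $\phi_y$ from the fiber $f^{-1}(y)$ to a cardinal $n_y<\kappa$. Conversely, any such
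family of bijections comes from exactly one pullback square. Its bottom map sends $y\in Y(d)$ to
the presheaf $(\alpha\colon e\to d)\mapsto n_{y\alpha}$, whose restriction maps are those of $X$
transported along the $\phi$'s. Its top map sends $x\in f^{-1}(y)$ to this presheaf paired with
$\phi_y(x)$. So to extend a square given over $A$, we choose $\phi_y$ arbitrarily for $y\notin A$.
\end{proof}

\begin{defn}
Let $U_\kappa=\Phi(\varpi_\kappa)$, and let $\pi_\kappa\colon\Ut_\kappa\to U_\kappa$ be the
pullback of $\varpi_\kappa$ along $U_\kappa\to V_\kappa$.
\end{defn}

\begin{prop}\label{prop:realign}
The map $\pi_\kappa$ is a $\kappa$-small fibration with realignment for all $\kappa$-small
fibrations.
\end{prop}
\begin{proof}
It is $\kappa$-small because $\varpi_\kappa$ is. It is a fibration by
Proposition~\ref{prop:Phi}(2), since $U_\kappa\to V_\kappa$ lifts to $\Phi(\varpi_\kappa)$ by the
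identity.

Let $f\colon X\to Y$ be a $\kappa$-small fibration, and suppose given a pullback square from
$X|_A\to A$ to $\pi_\kappa$. By Lemma~\ref{lem:HS}, its composite with the square from
$\pi_\kappa$ to $\varpi_\kappa$ extends to a pullback square from $f$ to $\varpi_\kappa$, say over
$\chi\colon Y\to V_\kappa$. By Proposition~\ref{prop:Phi}(3), $\chi^*U_\kappa\to Y$ is an acyclic
fibration. So the given map $A\to U_\kappa$ extends to a lift $Y\to U_\kappa$ of $\chi$. Since
$\Ut_\kappa=U_\kappa\times_{V_\kappa}\Vt_\kappa$, this lift determines the required square.
\end{proof}

If $\alpha\le\beta$ are admissible, then $V_\alpha\subseteq V_\beta$, and $\varpi_\alpha$ is the
restriction of $\varpi_\beta$. So Proposition~\ref{prop:Phi}(1) gives pullback squares from
$\pi_\alpha$ to $\pi_\beta$, functorially in $\alpha\le\beta$.

For $X\to Y$, write $\Path_Y(X)$ for its simplicial power by $\Delta^1$ in $\E/Y$.

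\begin{lem}\label{lem:size}
Let $\kappa>\lambda$ be inaccessible.
\begin{enumerate}
\item If $X\to Y$ and $g\colon Y\to Z$ are $\kappa$-small, then so are $g_*X\to Z$ and
  $\Path_Y(X)\to X\times_YX$.
\item If $\alpha<\kappa$ is admissible, then $|U_\alpha|<\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
An element of $g_*X$ over an element $z$ of $Z$ is a map $z^*Y\to X$ over $Y$. We have
$|z^*Y|<\kappa$, and each element of $z^*Y$ has fewer than $\kappa$ possible images. So there are
fewer than $\kappa$ such maps. Since $\Path_Y(X)$ is the pushforward of $\Delta^1\times X$ along
$\Delta^1\times Y\to Y$, it is $\kappa$-small over $Y$, and hence over $X\times_YX$.

For (2), we have $|V_\alpha|\le2^\alpha$. For an element $y$ of $V_\alpha$, the objects
$\Map(P_j,y^*\varpi_\alpha)$ and $\Map(Q_j,y^*\varpi_\alpha)$ have at most
$\alpha^\lambda\le 2^\alpha$ elements. Counting fibration structures gives
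$|U_\alpha|\le 2^{2^\alpha}$.
\end{proof}

\section{Fibrancy and univalence}\label{sec:univalence}

In this section we drop the subscript $\kappa$. Both properties of $\pi$ come from Voevodsky's
equivalence extension property. The following proof is that of \cite[Theorem 3.4.1]{KL} and
\cite[Theorem 3.1]{Shu15}; see also \cite{CCHM,Sat}.

\begin{lem}\label{lem:eep}
Let $A\subseteq B$, let $D\to B$ and $E\to A$ be fibrations, and let $w\colon E\to D|_A$ be a weak
equivalence over $A$. Then there are a fibration $G\to B$ and a weak equivalence $v\colon G\to D$
over $B$ whose restriction to $A$ is isomorphic, over $D|_A$, to $w$. If $D\to B$ and $E\to A$ are
$\kappa$-small, so is $G\to B$.
\end{lem}
\begin{proof}
Let $v\colon G\to D$ be the pushforward of $w$ along the monomorphism $D|_A\subseteq D$. It
restricts to $w$. A map $Z\to G$ is a pair of maps $z\colon Z\to D$ and $e\colon Z|_A\to E$ with
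$we=z|_A$.

Suppose first that $w$ is an acyclic fibration. Then so is $v$, and $G\to B$ is a fibration.

Suppose next that $w$ is an acyclic cofibration, so that $G\subseteq D$ and $G\cap D|_A=E$. As an
acyclic cofibration between fibrant objects of the simplicial model category $\E/A$, the map $w$
includes a strong deformation retract. That is, there is a homotopy
$H\colon\Delta^1\times D|_A\to D|_A$ over $A$ that starts at the identity, ends in $E$, and is
constant on $E$. Together with the identity on $\{0\}\times D$ and the constant homotopy on $G$, it
defines the top map of a square
\[
\begin{tikzcd}
  (\{0\}\times D)\cup\bigl(\Delta^1\times(G\cup D|_A)\bigr) \ar[r]\ar[d,tail,"\sim"']
    & D \ar[d,two heads]\\
  \Delta^1\times D \ar[r]\ar[ur,dashed] & B.
\end{tikzcd}
\]
The end of the resulting homotopy carries $D|_A$ into $E$, so it factors through $G$. Hence $G$ is
a strong deformation retract of $D$ over $B$. So $G\to B$ is a fibration and $v$ is a weak
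equivalence.

In general, write $w=qs$ with $q$ an acyclic fibration and $s$ an acyclic cofibration. Apply the
first case to $q$, obtaining $D'\to D$, and the second to $s$, obtaining $G'\to D'$. A map
$Z\to G'$ is a triple $(z,e',e)$ with $qe'=z|_A$ and $se=e'$. Thus $G'\cong G$ over $D$.

Finally, an element of $G$ over an element $b$ of $B$ consists of an element of $D$ over $b$ and a
map $b^{-1}(A)\to E$ over $A$. Since $|b^{-1}(A)|\le\lambda$, some $\mu<\kappa$ bounds all the
fibers of $D$ and $E$ involved. So there are at most $\mu^\lambda<\kappa$ such elements.
\end{proof}

That fibrancy follows from this lemma was observed in \cite{CCHM,Sat,Ste}; compare
\cite[Theorem 5.22]{Shu19}.

\begin{prop}\label{prop:fibrant}
The object $U$ is fibrant.
\end{prop}
\begin{proof}
Let $j\colon A\to B$ be in $J$, let $h\colon A\to U$, and put $E=h^*\Ut$. Then $|E|<\kappa$, so
$\nu=(|E|+\lambda)^\lambda$ is less than $\kappa$. Factor $E\to B$ as an acyclic cofibration
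$E\to D$ followed by a fibration $D\to B$, using $\lambda^+$ steps of the small object argument for
$J$. Since $\nu^\lambda=\nu\ge\lambda^+$, induction shows that each step attaches at most $\nu$
cells and that $|D|\le\nu$. Thus $D\to B$ is $\kappa$-small.

By right properness $D|_A\to D$ is a weak equivalence, and hence so is $E\to D|_A$.
Lemma~\ref{lem:eep} gives a $\kappa$-small fibration $G\to B$ with $G|_A\cong E$. By
Proposition~\ref{prop:realign}, it is classified by a map $B\to U$ extending $h$.
\end{proof}

We now recall the categorical meaning of univalence. Read $\Sigma$ as composition, $\Pi$ as
pushforward, and $\Id$ as the simplicial path object. For a map $w\colon X\to X'$ between
fibrations over $Y$, let $F=X\times_{X'}\Path_Y(X')\to X'$ be its mapping path fibration. Define
fibrations over $X'$ and over $Y$, respectively, by
\[
  \isContr(F)=\sum_{u:F}\prod_{u':F}\Id(u,u'),\qquad
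  \isEquiv(w)=\prod_{x':X'}\isContr(F).
\]
These constructions commute with pullback in $Y$.

\begin{lem}[{cf.\ \cite[\S4]{Shu15}}]\label{lem:isequiv}
If $\isEquiv(w)\to Y$ has a section, then $w$ is a weak equivalence. If $w$ is a weak equivalence,
then $\isEquiv(w)\to Y$ is an acyclic fibration.
\end{lem}
\begin{proof}
The map $w$ is a weak equivalence if and only if $F\to X'$ is. A section of $\isEquiv(w)$ consists
of a section of $F\to X'$ and a homotopy making it a homotopy inverse. Conversely, if $F\to X'$ is
an acyclic fibration, then so is $\Path_{X'}(F)\to F\times_{X'}F$. Pushforwards and composites
preserve acyclic fibrations.
\end{proof}

Let $\Eq\to U\times U$ be the fibration $\sum_{w:\Ut_a\to\Ut_b}\isEquiv(w)$. A map $Z\to\Eq$
consists of maps $a,b\colon Z\to U$, a map $w\colon a^*\Ut\to b^*\Ut$ over $Z$, and a section of
$\isEquiv(w)$. The univalence axiom asks that a particular map $\Path(U)\to\Eq$ over $U\times U$ be
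a weak equivalence.

\begin{thm}\label{thm:univalent}
Every map $\Path(U)\to\Eq$ over $U\times U$ is a weak equivalence. In particular, $\pi$ is
univalent.
\end{thm}
\begin{proof}
Since $U$ is fibrant, the second projection $\Path(U)\to U$ is an acyclic fibration. By
2-out-of-3, it suffices to prove the same for $\Eq\to U$.

A lifting problem against $A\subseteq B$ consists of a map $b\colon B\to U$ together with
$a\colon A\to U$, a map $w\colon a^*\Ut\to(b^*\Ut)|_A$, and a section of $\isEquiv(w)$. By
Lemma~\ref{lem:isequiv}, $w$ is a weak equivalence. Lemma~\ref{lem:eep} extends it to a weak
equivalence $v\colon G\to b^*\Ut$ from a $\kappa$-small fibration over $B$.
Proposition~\ref{prop:realign} extends $a$ to a classifying map for $G$, compatibly with the
isomorphism $G|_A\cong a^*\Ut$. Finally, $\isEquiv(v)\to B$ is an acyclic fibration by
Lemma~\ref{lem:isequiv}, so the given section extends over $B$. These three extensions form the
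required lift.
\end{proof}

\section{Summary}\label{sec:summary}

We can now deduce the two main theorems of \cite{Shu19}.

\begin{thm}\label{thm:ttmt}
Each model topos in the sense of \cite{Rez10} is Quillen equivalent to a type-theoretic one, and
each Grothendieck \io-topos has a type-theoretic model topos as a presentation.
\end{thm}
\begin{proof}
Up to Quillen equivalence, a model topos is a left exact localization of a projective model
structure on simplicial presheaves. The identity functor is a Quillen equivalence from this to the
corresponding localization of the injective model structure. Now apply Corollary~\ref{cor:ttmt}.
The second claim follows in the same way from the presentation recalled in \S\ref{sec:lex}.
\end{proof}

\begin{thm}\label{thm:main}
Every Grothendieck \io-topos is presented by a model category $\E$ that, for some regular cardinal
$\lambda$, interprets Martin-L\"of type theory with:
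\begin{enumerate}
\item the unit type, $\Sigma$-types, $\Pi$-types satisfying function extensionality, identity types
  and binary sums;
\item the empty type, the natural numbers, the spheres, the torus, and any fixed set of similar
  cell complexes;
\item for each inaccessible cardinal $\kappa>\lambda$, a strict univalent universe that is closed
  under the formers in \textup{(1)} and contains the types in \textup{(2)};
\item $\mathsf{W}$-types, pushouts, truncations, localizations, James constructions, and the other
  higher inductive types of \cite{LS}.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\E$ as in \S\ref{sec:lex}. By Propositions~\ref{prop:realign} and~\ref{prop:fibrant} and
Theorem~\ref{thm:univalent}, each $\pi_\kappa$ is a univalent fibration with fibrant base that
classifies all $\kappa$-small fibrations. Theorem~\ref{thm:coherence} assembles these into a split
model with the stated structure.
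\end{proof}

\appendix
\section{Coherence}\label{sec:coherence}

It remains to make the type formers strictly stable under substitution and the universes strictly
closed under them. The first is known, and for the second we follow the idea of
\cite[Appendix A]{Shu19}.

In the \textbf{local universes model} \cite{LW}, the contexts are the fibrant objects of $\E$. A
type over $\Gamma$ is a pair $(p,\chi)$, where $p\colon E\to V$ is a fibration between fibrant
objects, called its local universe, and $\chi\colon\Gamma\to V$. Context extension is $\chi^*E$,
terms are sections of $\chi^*E\to\Gamma$, and substitution precomposes $\chi$. We quote the
following result, which involves no universe types. Its hypotheses were checked in
\S\ref{sec:lex}.

\begin{thm}[{\cite{LW}; \cite[Theorem 3.3 and \S13]{LS}}]\label{thm:LS}
Let a simplicially locally cartesian closed Grothendieck 1-topos carry a right proper, simplicial,
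combinatorial model structure whose cofibrations are the monomorphisms. Then its local universes
model has strictly stable structure for the types listed in
Theorem~\ref{thm:main}\textup{(1)}, \textup{(2)} and \textup{(4)}, leaving aside function
extensionality. Up to canonical isomorphism, the unit type is an identity map, $\Sigma$ is
composition, $\Pi$ is pushforward, and identity types are simplicial path objects. The sum of types
with local universes $E\to V$ and $E'\to V'$ is pulled back from a factorization of
\[
  (E\times V')\amalg(V\times E')\longrightarrow V\times V'
\]
as an acyclic cofibration followed by a fibration, and these factorizations may be chosen freely.
\end{thm}

Let $1\amalg1\to\two$ be an acyclic cofibration into a fibrant object. Enlarge $\lambda$ so that it
bounds $|\two|$ and the sizes of the objects interpreting the closed types in
Theorem~\ref{thm:main}(2). The next argument is that of \cite[Proposition 6.2]{Shu19}, where the
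idea is attributed to Spitters.

\begin{lem}\label{lem:sum}
Let $\kappa$ be admissible, and let $X\to Z$ and $X'\to Z$ be $\kappa$-small fibrations with $Z$
fibrant. Then $X\amalg X'\to Z$ is an acyclic cofibration followed by a $\kappa$-small fibration.
\end{lem}
\begin{proof}
By right properness, $Z\amalg Z\to Z\times\two$ is an acyclic cofibration. Since $U_\kappa$ is
fibrant, classifying maps for $X$ and $X'$ extend to a map $w\colon Z\times\two\to U_\kappa$. The
composite $w^*\Ut_\kappa\to Z\times\two\to Z$ is a $\kappa$-small fibration. The restriction of
$w^*\Ut_\kappa$ to $Z\amalg Z$ is $X\amalg X'$, and its inclusion is acyclic by right properness
again.
\end{proof}

Call the inaccessible cardinals above $\lambda$ \textbf{levels}. As in \cite{Shu19}, our universes
are non-cumulative and \`a la Tarski.

\begin{defn}\label{defn:strict}
A \textbf{strict hierarchy of universes} consists of a closed type $\mathsf{U}_\alpha$ for each
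level $\alpha$, and a type $\El_\alpha(a)$ for each term $a:\mathsf{U}_\alpha$, together with the
following, all stable under substitution.
\begin{itemize}
\item Lifting maps $\mathsf{U}_\alpha\to\mathsf{U}_\beta$ that preserve $\El$ up to specified
  strict isomorphisms, functorially in $\alpha\le\beta$.
\item Whenever $\alpha$ has a next level $\alpha'$, a closed term $u_\alpha:\mathsf{U}_{\alpha'}$
  with $\El_{\alpha'}(u_\alpha)=\mathsf{U}_\alpha$.
\end{itemize}
It is \textbf{closed under} a type former if applying the former to decoded types gives exactly the
decoding of a specified term, at the maximum of their levels. It \textbf{contains} a closed type if
that type is the decoding of a term at the least level, which can then be lifted to any other.
\end{defn}

\begin{thm}\label{thm:coherence}
The fibrant objects of $\E$ are the contexts of a split model with the structure in
Theorem~\ref{thm:main}\textup{(1)}, \textup{(2)} and \textup{(4)}, and with a strict hierarchy of
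univalent universes that is closed under \textup{(1)} and contains \textup{(2)}.
\end{thm}
\begin{proof}
Start from the model of Theorem~\ref{thm:LS}. By Lemma~\ref{lem:sum}, we may choose the sum for the
local universes $\pi_\alpha$ and $\pi_\beta$ to be $\max(\alpha,\beta)$-small. For each level
$\alpha$ and each $a\colon\Gamma\to U_\alpha$, adjoin a new type $\El_\alpha(a)$ over $\Gamma$,
with $\El_\alpha(a)[\sigma]=\El_\alpha(a\sigma)$. Call these types \emph{coded}. For now, context
extension, terms and all type formers treat $\El_\alpha(a)$ exactly as they treat $(\pi_\alpha,a)$.
All the structure remains strictly stable. Note that substitution changes neither whether a type is
coded nor its level.

\emph{Closure.}
Let $F$ be one of $\Sigma$, $\Pi$, $\Id$ and $+$. Consider the inputs to $F$ over $\Gamma$ whose
types are all coded, at fixed levels $\alpha$ and $\beta$ (just $\alpha$ for $\Id$). They correspond
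naturally to maps from $\Gamma$ to a fibrant object $T$, namely
\[
  \sum_{a:U_\alpha}\bigl((\Ut_\alpha)_a\to U_\beta\bigr)\ \text{ for }\Sigma\text{ and }\Pi,\qquad
  \Ut_\alpha\times_{U_\alpha}\Ut_\alpha\ \text{ for }\Id,\qquad
  U_\alpha\times U_\beta\ \text{ for }+.
\]
Let $\gamma$ be the maximum of the levels. Applied to the generic input $\id_T$, the former $F$
yields a fibration over $T$. It is $\gamma$-small, by closure under composition,
Lemma~\ref{lem:size}(1), or our choice of sums. So Proposition~\ref{prop:realign} gives a map
$\widehat F\colon T\to U_\gamma$ and an isomorphism
\[
  \theta\colon T.\El_\gamma(\widehat F)\cong T.F(\id_T)
\]
over $T$. For each input $x\colon\Gamma\to T$, redefine $F(x)$ to be $\El_\gamma(\widehat Fx)$, and
transport its introduction and elimination terms along $x^*\theta$. On inputs that include an
uncoded type, change nothing. Transport along an isomorphism preserves the computation rules. The
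new structure is strictly stable, because the case distinction and the isomorphisms $x^*\theta$ are
stable under substitution. In the same way, provided there are any levels, redefine the unit type
and the types in (2) to be coded at the least level. This is possible by our choice of $\lambda$.

The rules for the types in (2) and (4) mention $\Sigma$-, $\Pi$- and identity types, so they too
must be transported. Their premises and conclusions are built from composites, pushforwards and
simplicial powers of fibrations. This covers dependent and iterated identity types, while the
application of a function to a path is the action of a simplicial power on a map.\footnote{If
dependent identity types and application to paths are instead defined by path induction, then the
rules with typal computation for path constructors are derived from these inside type theory. That
derivation is valid in any model.} The constructors allowed in \cite{LS} involve no eliminators.
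All the operations just listed act on isomorphisms and commute with pullback. So, by induction on
the expression, the maps $\theta$ induce substitution-stable isomorphisms between the new and old
readings of each premise and conclusion. Conjugating by these gives the new rules and preserves
their equations.

\emph{The hierarchy.}
If $\alpha$ has a next level $\alpha'$, then $U_\alpha\to1$ is an $\alpha'$-small fibration, by
Proposition~\ref{prop:fibrant} and Lemma~\ref{lem:size}(2). Choose $u_\alpha\colon1\to U_{\alpha'}$
classifying it, and put $\mathsf{U}_\alpha=\El_{\alpha'}(u_\alpha)$. Otherwise, let
$\mathsf{U}_\alpha$ be the uncoded type with local universe $U_\alpha\to 1$. In either case, terms
of $\mathsf{U}_\alpha$ over $\Gamma$ correspond naturally to maps $\Gamma\to U_\alpha$, and we decode
them by $\El_\alpha$. The lifting maps are the pullback squares from $\pi_\alpha$ to $\pi_\beta$
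found in \S\ref{sec:univ}. This is a strict hierarchy, and the maps $\widehat F$ witness its closure.

\emph{The axioms.}
The comparison from identities to equivalences in $\mathsf{U}_\alpha$ is interpreted by a map
$\Path(U_\alpha)\to\Eq$ over $U_\alpha\times U_\alpha$. By Theorem~\ref{thm:univalent} and
Lemma~\ref{lem:isequiv}, the closed type asserting that it is an equivalence has a term. This is the
univalence axiom.

For function extensionality, fix the local universe or level of each of two types $A$ and $B$, with
$B$ depending on $A$. As above, there is a generic such pair over a fibrant object $T$. Let
$p\colon T.A\to T$ be the projection and $M=p_*B$. The comparison from identities to pointwise
identities is a map
\[
  \Path_T(M)\longrightarrow p_*\Path_{T.A}(B)
\]
over $M\times_TM$. Both sides project to $M$ by acyclic fibrations, the second because $p_*$
preserves them. So the comparison is a weak equivalence, and Lemma~\ref{lem:isequiv} provides a term
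witnessing this. We choose one such term for each generic pair and obtain all other instances by
substitution, which makes the axiom strictly stable.
\end{proof}

\end{document}
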